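# Moments of arbitrary powers of Legendre functions: beyond Zhou's Clebsch–Gordan integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou evaluated $\int_{-1}^1P_\nu(x)^2P_\nu(-x)\,dx$ in gamma functions for every complex $\nu$. We extend this formula to any number of factors and to Ferrers functions of complex order. The general statement evaluates a determinant of moments, and Zhou's formula is a $1\times1$ case. We also extend his formula to three independent degrees, and prove explicit quadratic relations among the moments of every power.

## 1. Known results

We write $\bar f(x)=f(-x)$. Integrals without limits are over $(-1,1)$.

The main theorem of Zhou [1] is
$$\int P_\nu^2\bar P_\nu\,dx=\frac{1+2\cos\pi\nu}{3}\,\frac{\pi\,\Gamma(\frac{\nu+1}2)\Gamma(\frac{3\nu+2}2)}{\Gamma(\frac{1-\nu}2)^2\,\Gamma(\frac{\nu+2}2)^3\,\Gamma(\frac{3\nu+3}2)}.\tag{1}$$
The same paper proves
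$$\int P_\nu\bar P_\nu\,dx=\frac{2\cos\pi\nu}{2\nu+1},\qquad \int xP_\nu^3\bar P_\nu\,dx=\frac{\sin2\pi\nu\,\cos\pi\nu}{\pi(2\nu+1)^2}.\tag{2}$$
It also evaluates $T_{\sigma,\nu}=\int P_\sigma P_\nu\bar P_\nu\,dx$ in gamma functions when $\sigma$ or $\nu$ is an integer.

Related work falls into three groups.

* **Arbitrary degree.** Zhou evaluated cubic integrals with the weight $(1-x^2)^{(\nu-1)/2}$ [2], and two more quartic integrals [3]. Cantarini [4] and Campbell [5] obtained related series and cubic integrals.
* **Modular degrees.** For $\nu=-\frac12$, moments of higher powers have been studied through modular forms by Rogers, Wan and Zucker [6] and by Au [7]. See also Bao [8]. These methods are tied to special values of $\nu$.
* **Unequal degrees.** Bros, Epstein, Gaudin, Moschella and Pasquier [9] evaluated a triple product over $(1,\infty)$ in gamma functions. Cacciatori, Epstein and Moschella [10] studied a triple product over $(-1,1)$ as a Feynman integral on the sphere.

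To my knowledge, no analogue of (1) for arbitrary $\nu$ was known with five or more factors.

For Bessel moments there are results for every number of factors: the Broadhurst–Mellit determinant formulas [11] and the Broadhurst–Roberts quadratic relations [12, 13]. Theorems 1 and 3 below are Legendre counterparts of these, with the degree as a free parameter.

## 2. New results

For $\mu,\nu\in\mathbb C$, let $p$ be the Ferrers function
$$p(x)=\mathsf P_\nu^{-\mu}(x)=\frac1{\Gamma(1+\mu)}\Big(\frac{1-x}{1+x}\Big)^{\mu/2}{}_2F_1\Big(-\nu,\nu+1;1+\mu;\frac{1-x}2\Big).$$
For $\mu=0$ this is $P_\nu$. By [14, §14.5(i)],
$$A:=p(0)=\frac{2^{-\mu}\sqrt\pi}{\Gamma(\frac{\mu+\nu+2}2)\Gamma(\frac{\mu-\nu+1}2)},\qquad B:=-p'(0)=\frac{2^{1-\mu}\sqrt\pi}{\Gamma(\frac{\mu+\nu+1}2)\Gamma(\frac{\mu-\nu}2)}.$$
The duplication formula gives $AB=1/(\Gamma(\mu+\nu+1)\Gamma(\mu-\nu))$.

Fix the number of factors $n\ge2$, and define the moments
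$$S_k(a)=\int x^k(1-x^2)^{n\mu/2}\,p^a\,\bar p^{\,n-a}\,dx .$$

### Any number of factors

**Theorem 1.** Write $n=2m+\epsilon+\eta$ with $m\ge1$ and $\epsilon,\eta\in\{0,1\}$. Put
$$C=2^{-(1-\eta)(m+\epsilon)}\pi^{(m+1)/2}\prod_{b=1}^m(2b+\epsilon)!,\qquad \rho_k=\frac{(n-2k)\nu+2m+\epsilon+1-k}2 .$$

**(a)** For all $\nu\in\mathbb C$ and $\operatorname{Re}\mu>-1/n$,
$$\begin{aligned}\det_{1\le i,a\le m}S_{2i-2+\epsilon}(a)={}&(-1)^{\binom m2}\,\frac{2^{1-n\mu}C}{n!}\,A^{m(m-1+\eta)-\epsilon}B^{m(m-1+\epsilon)-\eta}\\&\times\prod_{k=1}^n\frac{\Gamma(1+k\mu)}{\Gamma(1+\mu)}\ \prod_{k=0}^n\frac1{\Gamma(\frac{n\mu}2+\rho_k)}.\end{aligned}$$
Removable singularities on the right are filled in by continuity.

**(b)** For all $\mu,\nu\in\mathbb C$ and $\operatorname{Re}r>n|\operatorname{Re}\mu|/2$,
$$\begin{aligned}&\det_{0\le i,a\le m}\int x^{2i+\epsilon}(1-x^2)^{r-1}p^a\bar p^{\,n-a}dx\\&\qquad=(-1)^{\binom{m+1}2}C\,A^{(m+1)(m+\eta)}B^{(m+1)(m+\epsilon)}\prod_{k=0}^n\frac{\Gamma(r+\frac{(n-2k)\mu}2)}{\Gamma(r+\rho_k)}.\end{aligned}$$

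Already for $(n,\epsilon)=(3,0)$, part (a) adds a free parameter to (1):
$$\begin{aligned}\int(1-x^2)^{3\mu/2}p^2\bar p\,dx={}&\frac{\pi}{3\cdot8^\mu}\,\frac{\Gamma(1+2\mu)\Gamma(1+3\mu)}{\Gamma(1+\mu)^2}\,\frac{\Gamma(\frac{\mu+\nu+1}2)\Gamma(\frac{\mu-\nu}2)}{\Gamma(\frac{\mu+\nu+2}2)\Gamma(\frac{\mu-\nu+1}2)}\\&\times\frac1{\Gamma(\frac{3\mu+3\nu+3}2)\Gamma(\frac{3\mu+\nu+2}2)\Gamma(\frac{3\mu-\nu+1}2)\Gamma(\frac{3\mu-3\nu}2)}.\end{aligned}$$
At $\mu=0$ this is (1), because
$$\frac{\Gamma(-\nu/2)}{\Gamma(-3\nu/2)}=(1+2\cos\pi\nu)\frac{\Gamma(1+3\nu/2)}{\Gamma(1+\nu/2)}.$$

Still at $\mu=0$, the cases $(n,\epsilon)=(2,0)$ and $(4,1)$ are the formulas (2). The case $(4,0)$ reads
$$S_0(1)S_2(2)-S_0(2)S_2(1)=-\frac{8\sin^3\pi\nu\,\cos2\pi\nu}{\pi^3\nu(\nu+1)(4\nu+1)(4\nu+3)}.\tag{3}$$

For elliptic integrals, put $K=\mathbf K(\sqrt t)=\frac\pi2P_{-1/2}(1-2t)$ and $K'=\mathbf K(\sqrt{1-t})$. Zhou's evaluation $\int_0^1KK'^2dt=\Gamma(\frac14)^8/(384\pi^2)$ is the first of an infinite sequence. The next two members are
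$$\det_{1\le i,a\le2}\int_0^1(t-t^2)^{i-1}K^aK'^{\,5-a}dt=\frac{\pi^6}{40},$$
$$\det_{1\le i,a\le3}\int_0^1(t-t^2)^{i-1}K^aK'^{\,7-a}dt=\frac{\pi^4\,\Gamma(\frac14)^{16}}{2^{17}\cdot3^7\cdot7}.$$

For $m\ge2$ the theorem evaluates determinants, not their individual entries. Gamma products should not be expected for the entries. For instance, $\int_0^1K^3K'dt=6\pi L(f,4)$, where $f$ is a weight 6 newform without complex multiplication [7].

### Three independent degrees

Let $p_j=\mathsf P_{\nu_j}^{-\mu}$ and $\lambda_j=\nu_j+\frac12$ for $j=1,2,3$. Put
$$I_0=\int(1-x^2)^{\mu/2}p_1p_2p_3\,dx,$$
and let $I_j$ be the same integral with $p_j$ replaced by $\bar p_j$.

**Theorem 2.** For all $\nu_1,\nu_2,\nu_3\in\mathbb C$ and $-\frac12<\operatorname{Re}\mu<1$,
$$\sum_{j=1}^3\sin(\pi\nu_j)\,I_j-\sin(\pi\mu)\,I_0=-\frac{2^{1-\mu}\pi^{5/2}\,\Gamma(\mu+\frac12)}{G},$$
where
$$G=\prod\Gamma\Big(\frac34+\frac{\mu\pm\lambda_1\pm\lambda_2\pm\lambda_3}2\Big)$$
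and the product runs over all eight choices of signs.

Take $\mu=0$ and let $\ell$ be a nonnegative integer. The triples $(\nu,\nu,\nu)$, $(\sigma,\ell,\ell)$ and $(2\ell,\nu,\nu)$ give Zhou's evaluations of $T_{\nu,\nu}$, $T_{\sigma,\ell}$ and $T_{2\ell,\nu}$. So these three results are sections of one four-parameter identity.

Theorem 2 is a counterpart on $(-1,1)$ of the formula in [9]. Our proof does not use that formula.

### Quadratic relations

Now let $\mu=0$. Put $D=(1-x^2)\frac d{dx}$ and define operators
$$L_0=1,\qquad L_1=D,\qquad L_{j+1}=DL_j+j(n+1-j)\,\nu(\nu+1)(1-x^2)L_{j-1}.$$
Let $d_{kl}\in\mathbb Z[\nu]$ be the coefficient of $x^k$ in the Laurent polynomial $(1-x^2)^{-1}L_{n+1}x^{-l-1}$. Define $\gamma_j$ by $\pi\cot(\pi X/2)=\sum_j\gamma_jX^j$, so that $\gamma_j=0$ for $j<-1$. Put
$$\omega=-\frac{2\sin\pi\nu}\pi,\qquad\beta(a,b)=(-1)^b\,a!\,b!\,\omega^{a+b}\gamma_{a+b-n}.$$

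**Theorem 3.** For $\mu=0$, all $\nu\in\mathbb C$ and $1\le a,b\le n-1$,
$$\sum_{k,l=0}^{n-2}d_{kl}\,S_k(b)\,S_l(a)=\beta(n-a,n-b)+(-1)^n\beta(a,b).$$

The proof is independent of Theorem 1. The case $(n,a,b)=(4,1,2)$ gives a second proof of (3).

### Sources of the methods

It is a known principle that the full period determinant of a Fuchsian system, in suitable bases, is a gamma product. It is due to Varchenko, Loeser–Sabbah and Terasoma; see [15, 16]. Lemma 4 is a version of this principle split by parity, and we prove it directly. The further work lies in passing to plain moments and extracting the relevant minors exactly.

The existence of quadratic relations is predicted by twisted period relations [17]. Theorem 3 makes them explicit. The use of Hilbert transforms comes from [1], and the operators $L_j$ are the standard symmetric-power recursion, as used in [18].

## 3. Preliminaries and a determinant lemma

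The functions $p$ and $\bar p$ solve
$$D^2y=\big(\mu^2-\nu(\nu+1)(1-x^2)\big)y.\tag{4}$$
With $z=Dy+\nu xy$ and $\kappa=\mu^2-\nu^2$, this becomes
$$D\begin{pmatrix}y\\z\end{pmatrix}=\begin{pmatrix}-\nu x&1\\\kappa&\nu x\end{pmatrix}\begin{pmatrix}y\\z\end{pmatrix}.\tag{5}$$
At $x=1$ the matrix has eigenvalues $\pm\mu$.

In the variable $t=\operatorname{artanh}x$ we have $D=d/dt$ and $1-x^2=\operatorname{sech}^2t$. So (4) is an integrable perturbation of $y_{tt}=\mu^2y$. Variation of constants and Gronwall's inequality give
$$p,\ \bar p=O\big((1-x^2)^{-|\operatorname{Re}\mu|/2-\delta}\big)$$
for every $\delta>0$, locally uniformly in $(\mu,\nu)$. Hence all integrals in Theorems 1–3 converge and are holomorphic in the parameters in the stated ranges.

For $\operatorname{Re}\mu>0$, the definition of $p$ and Gauss's sum for ${}_2F_1(1)$ give, as $x\to1$,
$$(1-x^2)^{-\mu/2}p\to\frac{2^{-\mu}}{\Gamma(1+\mu)},\qquad(1-x^2)^{\mu/2}\bar p\to2^\mu\Gamma(\mu)AB.\tag{6}$$

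For a square matrix $X$, let $\Gamma[X]$ be the product of $\Gamma(\xi)$ over the eigenvalues $\xi$ of $X$, counted with multiplicity.

**Lemma 4.** Let
$$H=\begin{pmatrix}H_0&0\\0&H_1\end{pmatrix},\qquad J=\begin{pmatrix}0&J_{01}\\J_{10}&0\end{pmatrix}$$
be constant matrices, with $H_\epsilon$ of size $N_\epsilon$. Let $\Phi$ solve $D\Phi=(xH+J)\Phi$ with $\Phi(0)=I$. For $\operatorname{Re}r$ large, the matrix
$$M(r)=\int(1-x^2)^{r-1}\Phi\,dx$$
is block diagonal, and its blocks $M_0,M_1$ satisfy
$$\det M_\epsilon(r)=\pi^{N_\epsilon/2}\,\frac{\Gamma[r-\frac12(H+J)]}{\Gamma[r+\frac12-\frac12H_\epsilon]\ \Gamma[r-\frac12H_{1-\epsilon}]}.\tag{7}$$

*Proof.* By symmetry we may take $\epsilon=0$. By Gronwall's inequality, $\Phi$ grows at most like a power of $(1-x^2)^{-1}$. With $E=\operatorname{diag}(I,-I)$, uniqueness of solutions gives $\Phi(-x)=E\Phi(x)E$. Hence $M$ is block diagonal.

Let $R(r)=\int x(1-x^2)^{r-1}\Phi\,dx$. Integrating the derivatives of $(1-x^2)^r\Phi$ and $x(1-x^2)^r\Phi$ gives
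$$(2r-H)R(r)=JM(r),\qquad(2r+1-H)M(r+1)=(2r-H)M(r)-JR(r).$$
Eliminating $R$, we get
$$(2r+1-H_0)M_0(r+1)=\big(2r-H_0-J_{01}(2r-H_1)^{-1}J_{10}\big)M_0(r).\tag{8}$$
The matrix in parentheses on the right is a Schur complement. Its determinant is $\det(2r-H-J)/\det(2r-H_1)$. Therefore both sides of (7) are multiplied by the same factor under $r\mapsto r+1$.

As $r\to+\infty$, the measures $\sqrt{r/\pi}\,(1-x^2)^{r-1}dx$ concentrate at $0$ with mass tending to $1$. So $\det M_0(r)\sim(\pi/r)^{N_0/2}$. The right side of (7) has the same asymptotics, since $\Gamma(r+c)\sim r^c\Gamma(r)$ and $\operatorname{tr}J=0$.

The quotient of the two sides is thus $1$-periodic and tends to $1$. It equals $1$ for large real $r$, and (7) follows by analyticity. ∎

## 4. Proof of Theorem 1

In Steps 1–3 we take $\operatorname{Re}r$ large. Let $\mathcal E=\{\epsilon,\epsilon+2,\dots,\epsilon+2m\}$. This is the set of $j\in\{0,\dots,n\}$ with $j\equiv\epsilon\pmod 2$.

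**Step 1: the symmetric power.** By (5), the functions $g_j=y^{n-j}z^j$, $0\le j\le n$, satisfy
$$Dg_j=(2j-n)\nu x\,g_j+(n-j)g_{j+1}+j\kappa\,g_{j-1}.\tag{9}$$
This system has the form required in Lemma 4, with blocks given by the parity of $j$. The eigenvalues of $H+J$ are $(n-2k)\mu$ for $0\le k\le n$. Put $r_i=r+(n-2i)\nu/2$. The lemma gives
$$\det M_\epsilon(r)=\pi^{(m+1)/2}\frac{\prod_{k=0}^n\Gamma(r+\frac{(n-2k)\mu}2)}{\prod_{i\in\mathcal E}\Gamma(r_i+\frac12)\prod_{i\notin\mathcal E}\Gamma(r_i)},\tag{10}$$
where $i$ runs over $\{0,\dots,n\}$.

Let $c$ and $s$ be the even and odd solutions of (4) with $c(0)=s'(0)=1$. The solution $y=\alpha c+\alpha's$ has $g_k(0)=\alpha^{n-k}\alpha'^k$. Expanding $g_0=y^n$ shows that the top row of $\Phi$ is
$$\Phi_{0k}=\binom nkc^{n-k}s^k.$$

**Step 2: reduction to plain moments.** Write $\langle f\rangle=\int(1-x^2)^{r-1}f\,dx$. For any solution $g$ of (9), integration by parts gives
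$$(n-i)\langle x^lg_{i+1}\rangle=(2r_i+l)\langle x^{l+1}g_i\rangle-l\langle x^{l-1}g_i\rangle-i\kappa\langle x^lg_{i-1}\rangle.$$
Consider the sum of the exponent of $x$ and the index of $g$. The first term on the right preserves it, and the other two lower it by $2$. By iteration, $\langle g_j\rangle$ is a linear combination of $\langle x^jg_0\rangle,\langle x^{j-2}g_0\rangle,\dots$ with coefficients independent of $g$. The leading coefficient is
$$\frac{2^j(n-j)!}{n!}\prod_{i=0}^{j-1}\Big(r_i+\frac{j-1-i}2\Big).$$
Applying this to the columns of $\Phi$ yields
$$\det M_\epsilon(r)=\det_{j,k\in\mathcal E}\langle x^jc^{n-k}s^k\rangle\cdot\prod_{j\in\mathcal E}\bigg[\frac{2^j}{j!}\prod_{i=0}^{j-1}\Big(r_i+\frac{j-1-i}2\Big)\bigg].$$

Fix $i$, and let $j>i$ run through $\mathcal E$. The factors $r_i+\frac{j-1-i}2$ increase in steps of $1$. They start at $r_i+\frac12$ if $i\in\mathcal E$, and at $r_i$ otherwise. So they combine with the $i$-th gamma factor in the denominator of (10) to give
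$$\Gamma\Big(r_i+\frac{2m+\epsilon+1-i}2\Big)=\Gamma(r+\rho_i).$$
This also holds when there is no such $j$. Hence
$$\det_{j,k\in\mathcal E}\langle x^jc^{n-k}s^k\rangle=\pi^{(m+1)/2}\prod_{j\in\mathcal E}\frac{j!}{2^j}\ \prod_{k=0}^n\frac{\Gamma(r+\frac{(n-2k)\mu}2)}{\Gamma(r+\rho_k)}.\tag{11}$$

**Step 3: change of solutions.** We have $p=Ac-Bs$ and $\bar p=Ac+Bs$. Therefore
$$p^a\bar p^{\,n-a}=\sum_ke_{k,a}A^{n-k}B^kc^{n-k}s^k,\quad\text{where}\quad\sum_ke_{k,a}X^k=(1-X)^a(1+X)^{n-a}.$$
By parity, only $k\in\mathcal E$ contribute to the integrals in (b). For $0\le a\le m$,
$$\sum_{b=0}^me_{2b+\epsilon,a}T^b=(1-T)^ah_a(T),\qquad h_a(T)=\sum_b\binom{n-2a}{2b+\epsilon}T^b.$$
Here $h_a(1)=2^{n-2a-1}$, except that $h_a(1)=1$ if $n=2a$. The exception occurs only for $a=m$ and $\epsilon=\eta=0$.

Passing from powers of $T$ to powers of $T-1$ has determinant $1$ and makes the coefficient matrix triangular. So
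$$\det_{0\le b,a\le m}e_{2b+\epsilon,a}=\prod_{a=0}^m(-1)^ah_a(1)=(-1)^{\binom{m+1}2}2^{(m+1)(n-m-1)+(1-\epsilon)(1-\eta)}.$$
Also $\sum_{k\in\mathcal E}k=(m+1)(m+\epsilon)$ and $\sum_{k\in\mathcal E}(n-k)=(m+1)(m+\eta)$.

Now multiply (11) by the last determinant and by $\prod_{k\in\mathcal E}A^{n-k}B^k$. The total exponent of $2$ is
$$(m+1)(\eta-1)+(1-\epsilon)(1-\eta)=-(1-\eta)(m+\epsilon).$$
This gives (b) for large $\operatorname{Re}r$. Analytic continuation gives the stated range.

**Step 4: the first pole.** Assume $\operatorname{Re}\mu>0$ and $AB\ne0$, and put $u=(1-x^2)^{\mu/2}p$. By (6), $u$ is continuous on $[-1,1]$, with
$$u(1)=0,\qquad u(-1)=2^\mu\Gamma(\mu)AB.$$

In (b), take $r=n\mu/2+\delta$ with $\delta>0$. For $i=m,\dots,1$ in turn, subtract row $i-1$ from row $i$. Then multiply row $0$ by $\delta$ and let $\delta\to0$.

For $i\ge1$, the $(i,a)$ entry tends to $-S_{2i-2+\epsilon}(a)$. For row $0$ we use
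$$\delta\int(1-x^2)^{\delta-1}f\,dx\to\tfrac12\big(f(1)+f(-1)\big),\qquad f\in C[-1,1].$$
So the $(0,a)$ entry tends to $\frac12u(-1)^n$ for $a=0$, and to $0$ for $1\le a\le m$. Thus $\delta$ times the left side of (b) tends to
$$\tfrac12(-1)^m\big(2^\mu\Gamma(\mu)AB\big)^n\det_{1\le i,a\le m}S_{2i-2+\epsilon}(a).$$

On the right side, $\delta\prod_{k=0}^n\Gamma(\delta+(n-k)\mu)\to\prod_{k=1}^n\Gamma(k\mu)$. Since
$$\prod_{k=1}^n\frac{\Gamma(k\mu)}{\Gamma(\mu)}=\frac1{n!}\prod_{k=1}^n\frac{\Gamma(1+k\mu)}{\Gamma(1+\mu)},$$
we obtain (a) on an open set of parameters. Analytic continuation completes the proof. ∎

## 5. Proof of Theorem 2

Let $A_j,B_j,\kappa_j$ be the constants attached to $(\mu,\nu_j)$. Put
$$w_j=A_jB_j,\qquad\Sigma=\nu_1+\nu_2+\nu_3,\qquad\nu_j^\pm=\nu_j\pm\mu,\qquad\sigma_j=\mu+\Sigma-2\nu_j.$$
By analytic continuation we may assume that $0<\mu<1$, and that $w_j$, $\sigma_j$, $\nu_3^+$ and $\mu+1+\Sigma$ are all nonzero.

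**Step 1: the tensor product.** Take the tensor product of the three systems (5). Its coordinates are words of length three in $y$ and $z$. It has the form required in Lemma 4, with block $0$ given by the coordinates $yyy,\,yzz,\,zyz,\,zzy$, in this order.

The eigenvalues of $H_0$ are $-\Sigma$ and $\Sigma-2\nu_j$. Those of $H_1$ are their negatives. The eigenvalues of $H+J$ are $\pm3\mu$, once each, and $\pm\mu$, three times each. Hence
$$\det M_0(r)=\frac{\pi^2\,\Gamma(r+\frac{3\mu}2)\Gamma(r-\frac{3\mu}2)\Gamma(r+\frac\mu2)^3\Gamma(r-\frac\mu2)^3}{\Gamma(r+\frac{1+\Sigma}2)\Gamma(r-\frac\Sigma2)\prod_j\Gamma(r+\frac{1-\Sigma}2+\nu_j)\Gamma(r+\frac\Sigma2-\nu_j)}.$$
Written out, the product in the theorem is
$$G=\Gamma\big(\tfrac{\mu+3+\Sigma}2\big)\Gamma\big(\tfrac{\mu-\Sigma}2\big)\prod_j\Gamma\big(\tfrac{\mu+1-\Sigma}2+\nu_j\big)\Gamma\big(1+\tfrac{\sigma_j}2\big).$$
So the meromorphic continuation of $\det M_0$ satisfies
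$$\lim_{r\to\mu/2}(r-\tfrac\mu2)^3\det M_0(r)=\frac{\pi^2\,\Gamma(2\mu)\Gamma(-\mu)\Gamma(\mu)^3\,(\mu+1+\Sigma)\,\sigma_1\sigma_2\sigma_3}{16\,G}.\tag{12}$$

**Step 2: choice of columns and rows.** Let $Y_j$ and $\tilde Y_j$ be the solutions of (5) with first components $p_j$ and $\bar p_j$. Their values at $0$ are $(A_j,-B_j)$ and $(A_j,B_j)$.

Put $F_0=\tilde Y_1\otimes\tilde Y_2\otimes\tilde Y_3$. Let $F_j$ be the same product with $\tilde Y_j$ replaced by $Y_j$. Finally put
$$\alpha_j=\frac{\sin\pi\nu_j}{\sin\pi\mu},\qquad F_4=F_0-\sum_{j=1}^3\alpha_jF_j.$$

For a solution $F$, let $v(F;r)\in\mathbb C^4$ be the block-$0$ part of $\int(1-x^2)^{r-1}F\,dx$. It equals $M_0(r)$ applied to the block-$0$ part of $F(0)$.

For $F_1,F_2,F_3,F_0$, the block-$0$ parts of $F(0)$ are
$$(A_1A_2A_3,\ A_1B_2B_3,\ B_1A_2B_3,\ B_1B_2A_3)$$
with the respective sign patterns $(+,+,-,-)$, $(+,-,+,-)$, $(+,-,-,+)$, $(+,+,+,+)$. The sign matrix has determinant $16$. Replacing $F_0$ by $F_4$ does not change the determinant, so
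$$\det\big(v(F_j;r)\big)_{j=1}^4=16\,(w_1w_2w_3)^2\det M_0(r).$$

The first row of (8) says, with every $v$ on the right evaluated at $r$,
$$\begin{aligned}(2r+1+\Sigma)\,v_{yyy}(r+1)={}&(2r+\Sigma)v_{yyy}-\frac{\kappa_1v_{yyy}+v_{zyz}+v_{zzy}}{2r+\Sigma-2\nu_1}\\&-\frac{\kappa_2v_{yyy}+v_{yzz}+v_{zzy}}{2r+\Sigma-2\nu_2}-\frac{\kappa_3v_{yyy}+v_{yzz}+v_{zyz}}{2r+\Sigma-2\nu_3}.\end{aligned}$$
Let $\theta(r)$ be the resulting coefficient of $v_{zzy}(r)$ in $v_{yyy}(r+1)$. Since $\sigma_1+\sigma_2=2\nu_3^+$,
$$\theta(\mu/2)=-\frac{2\nu_3^+}{(\mu+1+\Sigma)\,\sigma_1\sigma_2}.$$
Let $v^*$ be $v$ with its last entry replaced by $v_{yyy}(r+1)$. Then
$$\det\big(v^*(F_j;r)\big)_{j=1}^4=16\,(w_1w_2w_3)^2\,\theta(r)\det M_0(r).\tag{13}$$

**Step 3: the triple pole.** Gauss's connection formula [14, (15.8.4)] gives $\tilde Y_j=\alpha_jY_j+Z_j$, where $(1-x^2)^{-\mu/2}Y_j$ and $(1-x^2)^{\mu/2}Z_j$ are holomorphic at $x=1$. By (6) and the definition of $z$, their values at $x=1$ are respectively
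$$\frac{2^{-\mu}}{\Gamma(1+\mu)}\,(1,\nu_j^-)\qquad\text{and}\qquad2^\mu\Gamma(\mu)\,w_j\,(1,\nu_j^+).$$
Near $x=-1$, every $F_j$ is $O((1-x^2)^{\mu/2})$. So that endpoint contributes no pole at $r=\mu/2$.

Near $x=1$ we have $F_1=Y_1\otimes Z_2\otimes Z_3+O((1-x^2)^{\mu/2})$, and similarly for $F_2$ and $F_3$. Thus for $j\le3$ the vector $v^*(F_j;r)$ has a simple pole at $r=\mu/2$. Its residue has last entry $0$. Its first three entries are
$$\frac{2^{\mu-1}\Gamma(\mu)}\mu\cdot\frac{w_1w_2w_3}{w_j}$$
times column $j$ of
$$Q=\begin{pmatrix}1&1&1\\\nu_2^+\nu_3^+&\nu_2^-\nu_3^+&\nu_2^+\nu_3^-\\\nu_1^-\nu_3^+&\nu_1^+\nu_3^+&\nu_1^+\nu_3^-\end{pmatrix}.$$
Subtracting multiples of the first row from the others gives
$$\det Q=4\mu^2\nu_3^+(\nu_1^++\nu_2^+-\nu_3^+)=4\mu^2\nu_3^+\sigma_3.$$

In $F_4$, the terms with exactly two factors $Z$ cancel. So near $x=1$,
$$F_4=Z_1\otimes Z_2\otimes Z_3+O\big((1-x^2)^{\mu/2}\big).$$
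Expand the first term in powers of $1-x^2$. This shows that $v^*(F_4;r)$ continues meromorphically to $\operatorname{Re}r>-\mu/2$, with poles only in $\frac{3\mu}2-\mathbb Z_{\ge0}$. Because $0<\mu<1$, it is regular at $r=\mu/2$.

The last entry of $v^*(F_4;\mu/2)$ is a convergent integral. After the substitution $x\mapsto-x$, it equals
$$X=I_0-\sum_j\alpha_jI_j.$$

Multiply (13) by $(r-\mu/2)^3$ and let $r\to\mu/2$. Using (12) and cancelling $(w_1w_2w_3)^2$, we get
$$\Big(\frac{2^{\mu-1}\Gamma(\mu)}\mu\Big)^3\,4\mu^2\nu_3^+\sigma_3\,X=-\frac{2\pi^2\,\nu_3^+\sigma_3\,\Gamma(2\mu)\Gamma(-\mu)\Gamma(\mu)^3}G.$$
Hence $X=2^{2-3\mu}\pi^2\,\Gamma(2\mu)\Gamma(1-\mu)/G$. Multiplying by $-\sin\pi\mu$ and applying the reflection and duplication formulas proves the theorem. ∎

## 6. Proof of Theorem 3

Both sides are entire in $\nu$, so we may assume $\omega\ne0$. Put
$$f=P_\nu^a\bar P_\nu^{\,n-a},\qquad g=P_\nu^b\bar P_\nu^{\,n-b},\qquad L=L_{n+1},\qquad\Lambda=(1-x^2)^{-1}L.$$

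**Step 1: the operator.** For any solution $y$ of (4), induction gives
$$L_jy^n=n(n-1)\cdots(n-j+1)\,y^{n-j}(Dy)^j\quad(j\le n),\qquad Ly^n=0.$$
By polarization, $Lf=Lg=0$.

Unwinding the recursion expresses $L$ as a sum of words. They are obtained from $D^{n+1}$ by replacing any set of disjoint adjacent pairs $DD$, in positions $j,j+1$, by $j(n+1-j)\nu(\nu+1)(1-x^2)$. Three facts follow.

1. The coefficients of $L-D^{n+1}$, as an operator in $D$, are polynomials divisible by $1-x^2$.
2. The operator $\Lambda$ has polynomial coefficients in $d/dx$, and raises degrees by at most $n-1$.
3. The formal adjoint of $L$ with respect to $dt$ is $(-1)^{n+1}L$. Indeed, taking adjoints reverses each word, and $j(n+1-j)$ is invariant under $j\mapsto n+1-j$.

**Step 2: the Cauchy transform near $1$.** For $\zeta\notin[-1,1]$, put
$$\hat f(\zeta)=\int\frac{f(x)}{\zeta-x}\,dx.$$
Its boundary values are $\hat f(x\pm i0)=h(x)\mp i\pi f(x)$, where $h$ is the principal value integral.

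At $x=1$ the function $P_\nu$ is holomorphic with value $1$, and $\bar P_\nu-\omega tP_\nu$ is holomorphic [14, (15.8.10)]. Hence $f=\sum_{j=0}^{n-a}f_j(x)t^j$, with each $f_j$ holomorphic at $1$. Moreover
$$f_*(t):=\sum_jf_j(1)t^j=\omega^{n-a}(t-t_0)^{n-a},$$
where $t_0$ depends only on $\nu$. Likewise $g$ has the leading part $g_*(t)=\omega^{n-b}(t-t_0)^{n-b}$.

Let $\tau=\frac12\log\frac{\zeta+1}{\zeta-1}$. Then $D\tau=1$ and $\tau(x\pm i0)=t\mp i\pi/2$. Choose polynomials $\phi_j$ of degree $j+1$ with
$$\phi_j(t+i\pi/2)-\phi_j(t-i\pi/2)=2\pi i\,t^j.\tag{14}$$
Near $1$, the function $\sum_jf_j(\zeta)\phi_j(\tau)$ has the same jump as $\hat f$ and grows at most like a power of a logarithm. Cauchy's formula for this function on a small slit disc gives
$$\hat f(\zeta)=\sum_jf_j(\zeta)\phi_j(\tau)+(\text{a function holomorphic at }1).\tag{15}$$

**Step 3: $\Lambda\hat f$ is a polynomial.** By (15), $\hat f$ is a polynomial in $\tau$ of degree at most $n-a+1\le n$, with coefficients holomorphic at $1$. On such expressions, modulo multiples of $1-\zeta$, the operator $L$ acts as $(d/d\tau)^{n+1}$. So $L\hat f$ is a multiple of $1-\zeta$, and $\Lambda\hat f$ grows at most like a power of a logarithm at $1$. By reflection the same holds at $-1$, since $a+1\le n$.

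Because $\Lambda f=0$, the function $\Lambda\hat f$ has no jump across $(-1,1)$. Its singularities at $\pm1$ are therefore removable, and it is entire.

At infinity, $\hat f=\sum_{l\ge0}S_l(a)\zeta^{-l-1}$. Applying $\Lambda$ termwise and using fact 2 identifies $\Lambda\hat f$ as a polynomial. Taking boundary values, we obtain
$$\Lambda h(x)=\sum_{k,l=0}^{n-2}d_{kl}\,S_l(a)\,x^k.\tag{16}$$

**Step 4: the boundary terms.** By (16), the left side of the theorem is
$$\int g\,\Lambda h\,dx=\int_{-\infty}^\infty g\,Lh\,dt.$$
By (15) and its reflection, $g$, $h$ and all their $t$-derivatives grow at most polynomially in $|t|$.

Integrate by parts. The remaining integral vanishes by fact 3 and $Lg=0$. The boundary terms coming from $L-D^{n+1}$ vanish by fact 1. So the integral equals $W(+\infty)-W(-\infty)$, where
$$W=\sum_{j=0}^n(-1)^j\,D^jg\cdot D^{n-j}h.$$

As $t\to+\infty$, we may replace $g$ by $g_*$, and $h$ by the polynomial
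$$h_*=\cos(\pi D/2)\sum_jf_j(1)\phi_j+\text{const}.$$
The errors and their derivatives are exponentially small. Equation (14) says that $\sin(\pi D/2)\phi_j=\pi t^j$. Therefore
$$Dh_*=\pi D\cot(\pi D/2)f_*=\sum_{k\ge-1}\gamma_kD^{k+1}f_*.$$

Both $g_*$ and $h_*$ have degree at most $n$. So $\sum_j(-1)^jD^jg_*\,D^{n-j}h_*$ has derivative zero, and we may evaluate it at $t_0$. Only the term $j=n-b$ survives. Since $b\ge1$, we get
$$W(+\infty)=(-1)^{n-b}(n-b)!\,\omega^{n-b}\cdot\gamma_{n-a-b}\,(n-a)!\,\omega^{n-a}=\beta(n-a,n-b).$$

Finally, replacing $(f,g)$ by $(\bar f,\bar g)$ replaces $(a,b)$ by $(n-a,n-b)$ and $h$ by $-\bar h$. It therefore replaces $W(t)$ by $(-1)^{n+1}W(-t)$. Hence $W(-\infty)=(-1)^{n+1}\beta(a,b)$, and the theorem follows. ∎

## References

1. Y. Zhou, *Legendre functions, spherical rotations, and multiple elliptic integrals*, arXiv:1301.1735.
2. Y. Zhou, *On some integrals over the product of three Legendre functions*, arXiv:1304.1606.
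3. Y. Zhou, *Two definite integrals involving products of four Legendre functions*, arXiv:1603.03547.
4. M. Cantarini, *A note on Clebsch–Gordan integral, Fourier–Legendre expansions and closed form for hypergeometric series*, arXiv:2107.11969.
5. J. M. Campbell, *New Clebsch–Gordan-type integrals involving threefold products of complete elliptic integrals*, arXiv:2302.05819.
6. M. Rogers, J. G. Wan, I. J. Zucker, *Moments of elliptic integrals and critical L-values*, arXiv:1303.2259.
7. K. C. Au, *Linear relations between L-values of newforms and moments of elliptic K integral*, arXiv:2509.19960.
8. D. Bao, *Period relations for theta products and elliptic integral moments*, arXiv:2608.26514.
9. J. Bros, H. Epstein, M. Gaudin, U. Moschella, V. Pasquier, *Triangular invariants, three-point functions and particle stability on the de Sitter universe*, Comm. Math. Phys. 295 (2010).
10. S. L. Cacciatori, H. Epstein, U. Moschella, *Loops in de Sitter space*, arXiv:2403.13145.
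11. Y. Zhou, *Wrońskian factorizations and Broadhurst–Mellit determinant formulae*, arXiv:1711.01829.
12. J. Fresán, C. Sabbah, J.-D. Yu, *Quadratic relations between Bessel moments*, arXiv:2006.02702.
13. Y. Zhou, *Wrońskian algebra and Broadhurst–Roberts quadratic relations*, arXiv:2012.03523.
14. *NIST Digital Library of Mathematical Functions*, Chapters 14 and 15.
15. T. Terasoma, *A product formula for period integrals*, Math. Ann. 298 (1994).
16. T. Saito, T. Terasoma, *Determinant of period integrals*, J. Amer. Math. Soc. 10 (1997).
17. K. Cho, K. Matsumoto, *Intersection theory for twisted cohomologies and twisted Riemann's period relations I*, Nagoya Math. J. 139 (1995).
18. J. M. Borwein, B. Salvy, *A proof of a recurrence for Bessel moments*, Experiment. Math. 17 (2008).
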